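# When is the bouncy particle sampler ergodic without refreshment?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bouncy particle sampler is normally run with random velocity refreshments, because without them it can be reducible. We determine when refreshment is needed for ergodicity, in every dimension $d\ge2$, for confining real-analytic potentials with isolated critical points and a nondegenerate local minimum. The unrefreshed sampler converges in total variation from almost every state if and only if it has no nonconstant polynomial conserved quantity of a specific form. In particular, it converges whenever the Hessian at that minimum has distinct eigenvalues. In dimensions 2 and 3 the only obstruction is rotational symmetry. In dimension 16 there is an obstruction that comes from no continuous symmetry.

## 1. Introduction

Let $d\ge2$, $U:\mathbb R^d\to\mathbb R$ and $N=\nabla U$. The bouncy particle sampler (BPS) [14, 7] without refreshment is the Markov process $Z_t$ on $\mathcal S=\mathbb R^d\times S^{d-1}$ that follows the flow $\varphi_t(x,v)=(x+tv,v)$ and, at rate $(v\cdot N)_+$, jumps by the reflection
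$$R(x,v)=(x,R_xv)=(x,v-2HN),\qquad H=\frac{v\cdot N}{|N|^2}.$$
Write $P_t$ for its semigroup. The probability measure $\mu\propto e^{-U(x)}dx\,dv$ is invariant [7, Prop. 1]. We ask for which $U$ it is ergodic.

### Previous results

Bouchard-Côté, Vollmer and Doucet [7] proved ergodicity when the velocity is also resampled at a positive rate. They showed that without resampling the process is reducible for the isotropic Gaussian. The later convergence theory, from [8, 10] to the recent entropy bounds of [11], assumes refreshment.

Bierkens, Roberts and Zitt [5] proved that the zigzag process needs no refreshment, assuming a growth condition and a nondegenerate local minimum. They presented this as a possible advantage over the BPS. Monmarché, Rousset and Zitt [13, §6] studied numerically a family of unrefreshed samplers that includes the BPS, and left the rigorous analysis of irreducibility open. The 2026 survey [4, §3] states that the unrefreshed BPS "will in general be reducible". I know of no earlier proof that it is ergodic for any target in dimension $d\ge2$.

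### Results

**Assumption (A).** $U$ is real-analytic, $e^{-U}$ is integrable, $U(x)\to\infty$ as $|x|\to\infty$, and the critical points of $U$ are isolated. There is a local minimum with positive definite Hessian $A$.

Every strongly convex analytic potential satisfies (A). We place the minimum at $0$, take $U(0)=0$, and write $U=\sum_{j\ge2}U_j$ for the homogeneous Taylor expansion there.

**Theorem 1.** *Under (A), the following are equivalent.*

1. *$\mu$ is ergodic for the BPS without refreshment.*
2. *$\|P_t(z,\cdot)-\mu\|_{TV}\to0$ for $\mu$-almost every $z$.*
3. *Every polynomial $F(x,v)$ on $\mathbb R^{2d}$ with $v\cdot\nabla_xF=0$ and $\nabla U\cdot\nabla_vF=0$ is constant.*
4. *Every polynomial $F(x,v)$ with $v\cdot\nabla_xF=0$ and $\nabla U_j\cdot\nabla_vF=0$ for all $j$ is constant.*

**Corollary 2.** *Assume (A).*

- *(a) If $A$ has distinct eigenvalues, the sampler is ergodic. Hence it is ergodic for the potential $U(Lx)$, for almost every matrix $L$.*
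- *(b) For a Gaussian target, it is ergodic if and only if the covariance has distinct eigenvalues.*
- *(c) For a product of one-dimensional targets, it is ergodic if and only if no two factors are Gaussian with the same variance.*
- *(d) For $d=2,3$, it is ergodic if and only if $U$ is invariant under no one-parameter group of rotations.*
- *(e) For $d=16$, it is not ergodic for a certain strongly convex quartic $U$ whose symmetry group is finite.*

"Almost every" cannot be replaced by "every": for a Gaussian, a path that starts within a principal hyperplane stays there. Analyticity cannot be replaced by smoothness: if $U$ is radial outside a ball, the lines missing that ball form an invariant set. No convergence rate is claimed.

### Method

We start from the idea that Dion, Lemler and Löcherbach [9, Thm. 3.1] use for Hawkes-driven diffusions (see also [1, 2]). Even when jumps are deterministic, finitely many jump *times* produce a density and a local Doeblin bound, provided the endpoint map has full rank in those times.

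In [9] that rank is read off from a Vandermonde determinant. Here it can fail to be full, and the main work is to find out when. Section 3 shows that condition 4 gives full rank generically. It rescales to the Gaussian at the minimum, a device also used in [5]. Section 4 shows that the exceptional set does not separate phase space. Sections 5 and 6 deduce the theorem and its corollary.

## 2. Bouncing as switching between two vector fields

We work on the connected manifold $M=\{(x,v)\in\mathbb R^{2d}:N(x)\ne0,\ v\neq0\}$. Put
$$E=\tfrac12|v|^2,\qquad X=v\cdot\nabla_x,\qquad X'=R_*X.$$
The flow of $X'$ is $R\varphi_tR$. So a path with an even number of bounces ends where a path switching between $X$ and $X'$ does.

Call $X'-X$ and the iterated Lie brackets of $X,X'$ simply *brackets*, and let $\mathfrak L$ be their real span. We use the following facts.

- $\mathfrak L$ is a Lie algebra, $[X,\mathfrak L]\subset\mathfrak L$, and $R_*\mathfrak L=\mathfrak L$.
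- $\mathfrak LE=0$, so $\dim\mathfrak L(z)\le2d-1$.
- By analyticity, $\dim\mathfrak L(z)$ is constant along orbits of $X$ in $M$, and is maximal on an open set of full measure.
- The components of a bracket are homogeneous polynomials in $v$. Their coefficients are analytic functions divided by powers of $|N|^2$.

Call $z$ **good** if $\dim\mathfrak L(z)=2d-1$.

Let $\omega=d(v\cdot dx)$ and $X_f=\nabla_vf\cdot\nabla_x-\nabla_xf\cdot\nabla_v$, so that $\iota_{X_f}\omega=-df$ and $X=X_E$. Since $R^*(v\cdot dx)=v\cdot dx-2H\,dU$,
$$R^*\omega=\omega-2\,dH\wedge dU. \tag{1}$$
From $\iota_{X'}R^*\omega=-dE$ and $X'U=-XU$ we get $X'-X=-2(X'H)X_U-2(XU)X_H$. Applying this to $E$ gives $X'H=-XH$. Hence
$$X'-X=2(XH)X_U-2(XU)X_H. \tag{2}$$

Near a point where $XU\ne0$, let $f^h$ be the function that is constant along $X$ and equals $f$ on $\{U=h\}$. The field $X_{f^h}$ commutes with $X$. On $\{U=h\}$ it equals $X_f-(Xf/XU)X_U$, the only vector in $X_f+\mathbb RX_U$ that annihilates $E$. So if $D$ is a distribution with $DE=0$ and $[X,D]\subset D$, then locally
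$$X_f\in D+\mathbb RX_U\iff X_{f^h}\in D\ \text{ for all }h. \tag{3}$$

## 3. Generic full rank

**Proposition 3.** *Condition 4 of Theorem 1 implies that good points exist.*

*Proof.* Suppose that $r=\max\dim\mathfrak L(z)<2d-1$. We construct a nonconstant $F$ as in condition 4.

**Step 1: Hamiltonian fields in the span of $\mathfrak L$.** Let $B\ni0$ be a small convex component of a sublevel set, on which $U$ is strongly convex. For $x\in B$ and $v\ne0$, let $m(x,v)$ be the minimum of $U$ on the chord $B\cap(x+\mathbb Rv)$. Define an increasing coordinate $\tau$ on the chord, and functions $f_k$, by
$$U(x+tv)=m+\tfrac12\tau^2,\qquad \Phi:=|N(x+tv)|^2\frac{dt}{d\tau}=\sum_{k\ge0}f_k(x,v)\tau^k .$$
The functions $m,f_k$ are analytic on $B\times(\mathbb R^d\setminus0)$ and constant along $X$. Along the chord, $H=\tau/\Phi$.

By sliding a generic point along its chord, choose $z_0=(x_0,v_0)$ with $x_0\in B\setminus0$, $XU(z_0)=0$ and $\dim\mathfrak L(z_0)=r$. Let $W$ be a wedge of $r$ brackets with $W(z_0)\neq0$. On $\{W\ne0\}$ it defines the involutive distribution $D(z)=\mathfrak L(z)$.

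By (2) and (3), $X_{H^h}\in D$ near $z_0$, for $h=m+\tau^2/2$ and small $\tau>0$. We have
$$dH^h=-\tau^{-1}\partial_\tau(\tau/\Phi)\,dm-\tau\Phi^{-2}\sum_k\tau^k\,df_k .$$
Since $f_0>0$, multiplying by $\tau$ and letting $\tau\to0$ gives $X_m\in D$. It follows that every $X_{f_k}\in D$. By analytic continuation,
$$X_m\wedge W=X_{f_k}\wedge W=0\quad\text{on }(B\setminus0)\times(\mathbb R^d\setminus0). \tag{4}$$

**Step 2: rescaling.** The potential $U^\varepsilon(x)=\varepsilon^{-2}U(\varepsilon x)$ is analytic in $\varepsilon$, and $U^0=U_2$. Write $R_0,H_0,X_0'$ for the objects attached to $U_2$, and put
$$a_k=x^TA^kx,\qquad b_k=x^TA^kv,\qquad c_k=v^TA^kv.$$
Thus $U_2=a_1/2$ and $H_0=b_1/a_2$.

The map $(x,v)\mapsto(\varepsilon x,v)$ intertwines the reflections of $U^\varepsilon$ and $U$, and rescales $X$ and $\omega$ by constants. So the same wedge of brackets formed for $U^\varepsilon$, say $W^\varepsilon$, is a constant multiple of the pullback of $W$. Write $W^\varepsilon=\varepsilon^l(W_0+O(\varepsilon))$, with $W_0\not\equiv0$ rational. On the dense open set
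$$O=\{b_1\ne0,\ W_0\ne0,\ W_0\circ R_0\ne0\},$$
the rescaled distributions converge, locally with all derivatives, to a distribution $D_0$ of rank $r$. Passing to the limit, and using (4), we obtain:

- $D_0$ is involutive and $R_0$-invariant, $D_0E=0$, and $[X,D_0]\subset D_0$.
- $D_0$ contains $X'_0-X$ and the Hamiltonian fields of $m_0=U_2-b_1^2/(2c_1)$ and of every $f_k(0,v)$.
- $D_0$ is invariant under dilations of $x$ and of $v$, because $W_0$ is homogeneous under both.

**Step 3: the quadratic functions.** Let $\mathcal K$ be the set of analytic functions $f$ on $O$ with $X_f\in D_1:=D_0+\mathbb RX_{U_2}$. Equivalently, $\delta f=0$ for every vector $\delta$ in the symplectic orthogonal $D_1^\omega$. Analytic functions of elements of $\mathcal K$ lie in $\mathcal K$. It contains $U_2$, $m_0$, all $f_k(0,v)$ and, by (2), $H_0$.

The set $\mathcal K$ is closed under $f\mapsto Xf/b_1$. This follows from (3), since $(Xf/b_1)^h=\partial_hf^h$.

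It is also closed under $f\mapsto f\circ R_0$. Indeed, let $V\in D_0$ satisfy $\iota_V\omega=-df+g\,dU_2$. Pulling back by $R_0$ and using (1) shows that $R_0^*V-X_{f\circ R_0}$ is a combination of $X_{U_2}$ and $X_{H_0}$.

Now $a_2^2/c_1=2(U_2-m_0)/H_0^2\in\mathcal K$, so we may define
$$\mathcal K_k=a_2^k\,\mathcal K=c_1^{k/2}\,\mathcal K .$$
Since $a_2\circ R_0=a_2$, composition with $R_0$ preserves $\mathcal K_k$. Since $Xc_1=0$ and $b_1=a_2H_0\in\mathcal K_1$, the field $X$ maps $\mathcal K_k$ into $\mathcal K_{k+1}$. We have $a_1\in\mathcal K_0$ and
$$Xa_k=2b_k,\qquad Xb_k=c_k,\qquad b_k\circ R_0=b_k-2H_0a_{k+1}.$$
By induction, $a_k\in\mathcal K_{k-1}$, $b_k\in\mathcal K_k$ and $c_k\in\mathcal K_{k+1}$ for all $k\ge1$.

Let $0<\lambda_1<\lambda_2<\cdots$ be the distinct eigenvalues of $A$, and let $\rho_i$ be the squared norm of the component of $x$ in the $i$th eigenspace. Take $\delta\in D_1^\omega$ and put $\sigma=\delta\log a_2$. Then $\delta a_k=(k-1)\sigma a_k$, that is,
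$$\sum_i\lambda_i^k(\delta\rho_i+\sigma\rho_i)-\sigma\sum_ik\lambda_i^k\rho_i=0\qquad(k\ge1).$$
The sequences $(\lambda_i^k)_k$ and $(k\lambda_i^k)_k$ are linearly independent (confluent Vandermonde). Hence $\sigma=0$, and so $a_2\in\mathcal K$. Therefore $a_k,b_k,c_k\in\mathcal K$ for all $k\geq1$, and by Cayley–Hamilton also for $k=0$.

The field $X_{b_0}=x\cdot\nabla_x-v\cdot\nabla_v$ lies in $D_1$. It does not lie in $D_0$, since it does not annihilate $E$. So $D_1=D_0+\mathbb RX_{b_0}$. By dilation invariance, $D_1$ is involutive, of rank $r+1<2d$. Consequently $\mathcal K$ is closed under Poisson brackets.

**Step 4: every $U_j$ lies in $\mathcal K$.** For a homogeneous polynomial $g$, repeated brackets with $a_0$ or $c_0$ show that $g(x)\in\mathcal K$ if and only if $g(v)\in\mathcal K$. Also, if $g(x),\tilde g(x)\in\mathcal K$, then $\nabla g\cdot\nabla\tilde g=\{g,\{\tilde g,E\}\}\in\mathcal K$.

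Let $j\ge3$ and assume $U_2,\dots,U_{j-1}\in\mathcal K$. On a line through $0$,
$$\tfrac12\tau^2=\sum_it^iU_i(v),\qquad \int_0^t|N(sv)|^2ds=\sum_kf_k(0,v)\frac{\tau^{k+1}}{k+1}.$$
Invert the first series. The coefficient of $(\tau/\sqrt{c_1})^{j+1}$ in the integral is
$$\frac{2}{j+1}\,Av\cdot\nabla U_j(v)-\frac{c_2}{c_1}\,U_j(v)$$
plus a polynomial in $1/c_1$, $U_i(v)$ and $\nabla U_i(v)\cdot\nabla U_{i'}(v)$ with $i,i'<j$. Hence
$$2c_1\,Av\cdot\nabla U_j(v)-(j+1)c_2\,U_j(v)\in\mathcal K. \tag{5}$$

Take $\delta\in D_1^\omega$ at a point where $v$ has a nonzero component in the $\lambda_1$-eigenspace. The flow $(e^{sA}x,e^{-sA}v)$ of $X_{b_1}$ locally preserves $D_1^\omega$. Put
$$y(s)=\delta\big[U_j(e^{-sA}v)\big],\qquad c_k(s)=v^TA^ke^{-2sA}v .$$
Applying the transported vector to (5) gives $2c_1(s)y'(s)+(j+1)c_2(s)y(s)=0$ for small $s$. Since $c_1'=-2c_2$, we get $y(s)=C\,c_1(s)^{(j+1)/4}$. By analyticity this holds for all real $s$.

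As $s\to\infty$, $y(s)=O(e^{-j\lambda_1s})$, whereas $c_1(s)^{(j+1)/4}$ is of exact order $e^{-(j+1)\lambda_1s/2}$. So $C=0$ and $\delta[U_j(v)]=0$. By continuity, $U_j\in\mathcal K$.

**Step 5: a polynomial invariant.** We follow the usual proof of Rosenlicht's theorem on rational invariants. The flows $(x+tv,v)$ and $(x,v-t\nabla U_j(x))$ generate a group $G$ of polynomial automorphisms of $\mathbb R^{2d}$. They are tangent to $D_1$.

Fix a finite sequence of these flows, and consider the polynomial map from their times to the image of a point $z$. It has rank less than $2d$ for $z\in O$ and small times, hence always. For fixed $z$, the Zariski closures of the images of these maps form a directed family of proper irreducible varieties. One of them therefore contains all the others. Thus every orbit $Gz$ lies in an algebraic hypersurface.

Let $V_k(z)$ be the space of polynomials of degree at most $k$ that vanish on $Gz$. It is defined by linear equations with coefficients polynomial in $z$. The algebraic sets $\{z:V_k(z)\ne0\}$ cover $\mathbb R^{2d}$, so one of them is the whole space. For that $k$, the map $z\mapsto V_k(z)$ is generically a $G$-invariant rational map to a Grassmannian. It is nonconstant, because the elements of $V_k(z)$ vanish at $z$.

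So there is a nonconstant invariant rational function $F/\tilde F$ in lowest terms, where we may assume $F$ nonconstant. Each flow multiplies $F$ by a scalar $\chi(t)$, polynomial in $t$, with $\chi(t)\chi(-t)=1$. Hence $\chi\equiv1$, and $F$ violates condition 4. ∎

## 4. The exceptional set does not separate

Throughout this section we assume that good points exist. Auxiliary letters from Section 3 are reused.

**Proposition 4.** *For almost every $x$, the set of unit vectors $v$ with $(x,v)$ good is connected and has full measure in $S^{d-1}$.*

Every contradiction below comes from the following lemma.

**Lemma 5.** *Let $F\not\equiv0$ be a homogeneous polynomial in $v$, with coefficients analytic on a connected open subset of $\mathbb R^d$. If $XF=0$ and $F\circ R=\pm F$, then $F$ has no real zero with $v\neq0$.*

*Proof.* The function $F^2$ is annihilated by $X$ and $X'$, hence by $\mathfrak L$. Near a good point it is therefore a function of $E$. Homogeneity and analyticity give $F^2=c|v|^{2k}$ with $c\neq0$. ∎

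### 4.1 Relative invariants

Let $K$ be the fraction field of the ring of real-analytic functions on $\mathbb R^d$. Call a homogeneous $Q\in K[v]$ a *relative invariant* if $XQ=(\lambda\cdot v)Q$ for some $\lambda\in K^d$.

Analytic germs at a point form a unique factorisation domain. So at any point we can multiply $Q$ by a meromorphic germ to make its coefficients analytic and coprime. This *reduced form* is unique up to a unit and stays reduced at nearby points. By Gauss's lemma, its cofactor $\lambda$ is analytic. Hence the reduced forms of a relative invariant define a global zero set, and this set is invariant under $\varphi_t$ for all $t$.

Let $I\subset K[v]$ be the ideal generated by the components of all wedges of $2d-1$ brackets. It is nonzero, homogeneous, and stable under $X$ and $R$. Let $Q_*$ be its greatest common divisor. Stability gives $Q_*\mid XQ_*$ and $Q_*\circ R=\pm Q_*$. So each irreducible factor $Q$ of $Q_*$ is a relative invariant, and $Q\circ R$ is again such a factor.

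A *sheet* of $Q$ is a small connected real hypersurface $\Sigma\subset M$ on which the coefficients of $Q$ are analytic, $Q=0$, and $w:=\nabla_vQ\ne0$. A sheet projects onto an open set of positions, so we may shrink it to avoid any proper analytic set of positions. Any element of $K[v]$ that vanishes on $\Sigma$ is divisible by $Q$. Otherwise their resultant, in a variable $v_i$ with $w_i\neq 0$, would be nonzero and yet vanish on an open set.

**Lemma 6.** *No irreducible factor $Q$ of $Q_*$ has a sheet.*

*Proof of Proposition 4, given Lemma 6.* For almost every $x$, each $v\neq0$ that is not good is a common zero of the generators of $I/Q_*$, or of $Q$ and $\nabla_vQ$ for some factor $Q$. Each of these finitely many families is coprime in $K[v]$. By resultants, it stays coprime when specialised at almost every $x$. Its real zero set is then an algebraic cone of codimension at least two. A finite union of such cones is null and does not disconnect $\mathbb R^d\setminus0$. ∎

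To prove Lemma 6, suppose that $Q$ has a sheet $\Sigma$. By homogeneity, $w\cdot v=0$ on $\Sigma$.

### 4.2 Proof of Lemma 6 for $d\ge3$

First we show that $Q\circ R=\pm Q$. The pairs $(x,v)$ whose line passes through a given point form a set of dimension $d+1<\dim\Sigma$. So for a dense subset of $\Sigma$, the line avoids all critical points of $U$. At a point $x'$ where $U$ is minimal on such a line, $R_{x'}v=v$. Moreover, composition with $R$ takes reduced forms at $x'$ to reduced forms. Thus $(x',v)$, and hence the whole line, lies in the zero set of $Q\circ R$. So $Q$ divides $Q\circ R$, and the claim follows because $R$ is an involution.

Put $J_{ij}=Q_{x_i}Q_{v_j}-Q_{x_j}Q_{v_i}$. There are three cases.

**Case 1: some $J_{ij}$ is not divisible by $Q$.** John's ultrahyperbolic operator $\Omega=\partial_{x_i}\partial_{v_j}-\partial_{x_j}\partial_{v_i}$ commutes with $X$. Hence $\Theta=\Omega^2\log Q\in K(v)$ satisfies
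$$X\Theta=\Omega^2(\lambda\cdot v)=0 .$$
Direct differentiation shows that $Q^4\Theta$ is a polynomial in $v$, congruent to $-6J_{ij}^2$ modulo $Q$. So the denominator of $\Theta$ in lowest terms is $Q^4$.

Complexify locally. Since $X\Theta=0$, we have $\Theta(x,y-x)=\Theta(y,y-x)$. This function is rational in $y$ for fixed $x$, and rational in $x$ for fixed $y$. By Hurwitz's theorem [6, Ch. IX], a holomorphic function on a product of domains that is separately rational is rational. Hence $\Theta$ is rational in $(x,v)$.

So some $K$-multiple $F$ of $Q^4$ is a primitive polynomial in $\mathbb R[x][v]$. It is a relative invariant, with a polynomial cofactor by Gauss's lemma. As $X$ lowers the degree in $x$, we get $XF=0$. Also $F\circ R=F$, and $F$ vanishes on $\Sigma$. This contradicts Lemma 5.

In the other two cases $Q$ divides every $J_{ij}$, so $\nabla_xQ=\kappa w$ on $\Sigma$ for a scalar function $\kappa$. Put $Y=N\cdot\nabla_v$.

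**Case 2: $YQ$ vanishes on $\Sigma$.** Then $YQ=0$, since it has lower degree than $Q$. Both $X$ and $Y$ are tangent to $\Sigma$. Differentiating $XQ=(\lambda\cdot v)Q$ and $YQ=0$ in $v$ gives, on $\Sigma$,
$$Xw=(\lambda\cdot v-\kappa)w,\qquad Yw=0.$$
As $w\cdot v=0$, the affine hyperplane $x+w^\perp$ is constant along $X$ and $Y$, hence along $[X,Y]$.

The position component of $[X,Y]$ is $-\nabla U$. So the gradient descent curve from $x$ stays in $x+w^\perp$ for small times, and by analyticity for all times. It converges to one of the finitely many critical points in a fixed sublevel set. Since $\Sigma$ is connected and analytic, a single critical point $x_*$ satisfies $w\cdot(x-x_*)=0$ throughout $\Sigma$. Therefore $Q$ divides $\mathcal EQ$, where $\mathcal E=(x-x_*)\cdot\nabla_x$.

Let $Q_0$ be the reduced form at $x_*$. Then $\mathcal EQ_0=c(x)Q_0$ with $c$ analytic. Solve $\mathcal Eg=c-c(x_*)$ by power series and put $F=e^{-g}Q_0$. This is an eigenfunction of $\mathcal E$, so it is a polynomial, homogeneous in $x-x_*$. Now $XF$ is an analytic multiple of $F$ and has lower degree in $x-x_*$, so $XF=0$. Since $F$ is proportional to $Q$, it vanishes on $\Sigma$ and $F\circ R=\pm F$. This contradicts Lemma 5.

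**Case 3: $YQ\not\equiv0$ on $\Sigma$.** This computation is in the spirit of Berger's theorem on caustics [3]. Let $n=N/|N|$, and let $S\xi=\partial_\xi n$ be the symmetric shape operator on $n^\perp$. It is invertible near $0$, hence generically. Shrink $\Sigma$ so that $S$ is invertible and $w\cdot n\ne0$. Let $G$ equal $S^{-1}$ on $n^\perp$ and $0$ on $\mathbb Rn$.

At $(x,R_xv)$ we have $\nabla_vQ=\pm R_xw$ and $\nabla_xQ=\pm\kappa'R_xw$ for some $\kappa'$. Differentiating $Q(x,v)=\pm Q(x,R_xv)$ in a direction $\xi\perp n$ gives
$$(\kappa-\kappa')\,w\cdot\xi=2\,u\cdot S\xi,\qquad u:=(w\cdot n)v-(v\cdot n)w\in n^\perp .$$
So $u$ is a multiple of $Gw$. It is a nonzero multiple, because $u\cdot v=(w\cdot n)|v|^2\ne0$. Hence $v$ is a nonzero multiple of $(G-c)w$ for some scalar $c$, and $w\cdot(G-c)w=0$.

Differentiate this last identity along the fibre $\Sigma_x$. There $v\cdot dw=-w\cdot dv=0$, so $|w|^2dc=0$. Thus, locally, $c$ depends only on $x$. Put $C(x)=G-c$ and $b(x,p)=p^TCp$. The $(d-1)$-dimensional set $\Sigma_x$ lies in $\{Cp:b(x,p)=0\}$, which has dimension at most $d-2$ if $C$ is singular. So $C$ is invertible, and $\Sigma$ is an open piece of $\{v^TC^{-1}v=0\}$.

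The relation $\nabla_xQ=\kappa\nabla_vQ$ now says that $\nabla_xb\wedge p=0$ on an open piece of the irreducible quadric $\{b=0\}$. Hence $\nabla_xb\wedge p=b\,\Lambda$, where $\Lambda$ is linear in $p$ and $\Lambda\wedge p=0$. The Koszul complex of $p\,\wedge$ is exact in degrees below $d$. This gives first $\Lambda=\alpha\wedge p$, and then
$$\nabla_xb=b\,\alpha+2(\psi\cdot p)\,p .$$
The vectors $\alpha(x),\psi(x)$ are unique, hence analytic.

For $\xi\perp p$ we get $\partial_\xi\log|b|=\alpha\cdot\xi$ wherever $b\ne0$. So the one-form $\alpha$ is closed on every affine hyperplane. Since $d\ge3$, it is closed. After multiplying $C$ by a positive function we may therefore assume $\alpha=0$, that is, $\partial_\xi C=\xi\psi^T+\psi\xi^T$. Then
$$X(v^TC^{-1}v)=-2(\psi^TC^{-1}v)\,v^TC^{-1}v,\qquad X\log|\det C|=2\,\psi^TC^{-1}v .$$
So $F=\det C\cdot v^TC^{-1}v$ satisfies $XF=0$. It is $R$-invariant because $n$ is an eigenvector of $C$, and it vanishes on $\Sigma$. This contradicts Lemma 5.

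### 4.3 Proof of Lemma 6 for $d=2$

We show that $U$ is radial. Then $F=x\wedge v:=x_1v_2-x_2v_1$ contradicts Lemma 5.

**A quadratic relative invariant.** Write $n=N/|N|=(\cos\vartheta,\sin\vartheta)$ and $\tau=(-\sin\vartheta,\cos\vartheta)$. Subscripts $n,\tau$ denote directional derivatives.

A real or complex field $e(x)$ of simple roots of a relative invariant, normalised by $e\cdot e=1$, satisfies $(e\cdot\nabla)e=0$. Indeed, differentiating the root equation shows that $(e\cdot\nabla)e$ is parallel to $e$, and it is also orthogonal to $e$.

The sheet gives such a field $\cos\gamma\,n+\sin\gamma\,\tau$ for $Q$, and the field $\cos\gamma\,n-\sin\gamma\,\tau$ for $Q\circ R$. Thus $(\cos\gamma\,\partial_n\pm\sin\gamma\,\partial_\tau)(\vartheta\pm\gamma)=0$. Adding and subtracting, we find that $y=\cos^2\gamma$ satisfies
$$y_\tau=2\vartheta_n\,y,\qquad y_n=2\vartheta_\tau(1-y). \tag{6}$$
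By (6), the polynomial $\tilde Q=(v\cdot n)^2-y|v|^2$ satisfies $X\tilde Q=(\lambda\cdot v)\tilde Q$, with $\lambda=2(\vartheta_n\tau-\vartheta_\tau n)$.

View $\lambda$ and $\beta=2\vartheta_\tau n$ as one-forms. Their coefficients lie in $K$. If $\lambda=dg$ locally, then $e^{-g}\tilde Q$ contradicts Lemma 5, so $d\lambda\not\equiv0$. Equation (6) reads $dy=y\lambda+\beta$, and differentiating gives $y\,d\lambda=-\beta\wedge\lambda-d\beta$. So $y$ extends to an element of $K$, equation (6) holds globally, and $\tilde Q$ is a relative invariant.

**There is only one critical point.** Take a complex coordinate $z$ centred at any point, and put $\zeta=v_1+iv_2$. The reduced form of $\tilde Q$ there is
$$4c\,\tilde Q=a\zeta^2+2b|\zeta|^2+\bar a\bar\zeta^2,\qquad a=ce^{-2i\vartheta},\quad b=c(1-2y),$$
with $c$ real and $a,b$ analytic. The $\zeta^3$-coefficient of the invariance equation says that $\partial_za$ is an analytic multiple of $a$. Solving this in power series in $z,\bar z$ gives $a=\bar z^k\times(\text{unit})$ for some $k\ge0$. Hence $c=\pm|a|$ and $e^{2i\vartheta}=\pm\bar a/|a|$. So $\nabla U$ has index $k/2$ at the point.

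At a regular point $k=0$, so $y$ is analytic there. At a critical point $k>0$. Otherwise the line field $\mathbb R\tau$ would extend analytically. As $U$ is constant on its leaves, $dU$ would then vanish along a whole leaf, contrary to (A).

So all critical points have positive integer index. Since $U\to\infty$, any two of them lie inside a common regular closed level curve, and the indices inside such a curve sum to $1$. Hence $0$ is the only critical point. The other level sets are therefore nested closed curves, and all gradient curves emanate from $0$.

At $0$ we have $k=2$. It follows that
$$|x|^2y,\qquad \frac{x\cdot n}{|x|},\qquad\frac{x\wedge n}{|x|}\qquad\text{are analytic at }0. \tag{7}$$
Let $y_0$ be the value of $|x|^2y$ at $0$.

**If $y_0>0$,** then $y>1$ near $0$. By the second equation of (6), $y>1$ everywhere. This is impossible, since $y=\cos^2\gamma$ somewhere.

**If $y_0=0$,** then $a(0)=b(0)=0$, so every line through $0$ lies in the zero set of $\tilde Q$. Hence $y=(x\cdot n)^2/|x|^2$ is bounded. Near $0$, the curvature $\vartheta_\tau$ of the level curves is at least a positive constant times $1/|x|$. By (6), along each gradient curve $1-y$ either vanishes identically or blows up at $0$. So $y\equiv1$, and $U$ is radial.

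**If $y_0<0$,** then $y<0$ near $0$. By (6), the sign of $y$ is constant on each level curve, and $y\geq0$ somewhere. So there is a bounded sublevel set $V$ with $y<0$ on $V\setminus0$ and $y=0$ on $\partial V$.

On $V\setminus0$, the field $e=\sqrt{1-y}\,\tau+i\sqrt{-y}\,n$ is a simple root of $\tilde Q$ with $e\cdot e=1$. Put
$$h=h_1+ih_2=x\wedge e=\sqrt{1-y}\;x\cdot n+i\sqrt{-y}\;x\wedge n .$$
By (7), $h$ is analytic on all of $V$. From $(e\cdot\nabla)e=0$ we get $e\cdot\nabla h=0$. Therefore
$$dh_1\wedge dh_2=-\sqrt{\frac{-y}{1-y}}\;|h_n|^2\,dx_1\wedge dx_2 .$$
At $\partial V$, the function $h_1$ is smooth and $h_2\to0$. By Stokes' theorem, this form has integral zero over $V$. So $h_n=0$, then $h_\tau=0$, and $h$ is constant. Hence $h_2\equiv0$, that is, $x\wedge n\equiv0$, and $U$ is radial.

This proves Lemma 6. ∎

## 5. Proof of Theorem 1

The implications 2 ⇒ 1 and 3 ⇒ 4 are immediate.

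For 1 ⇒ 3, note that a polynomial $F$ as in condition 3 is constant along paths, hence constant on $\mathcal S$. It is also constant along the lines $v+\mathbb RN(x)$. So it is constant on an open subset of $\mathbb R^{2d}$, and hence everywhere.

It remains to prove 4 ⇒ 2. Propositions 3 and 4 both apply.

**Ergodicity.** Let $f$ be the indicator of an invariant set, so that for each $t$, $f(Z_t)=f(Z_0)$ almost surely under $\mu$. Paths without bounces give $f\circ\varphi_t=f$ almost everywhere. Paths with one bounce then give $f\circ R=f$ almost everywhere on $\{v\cdot N>0\}$, hence almost everywhere.

So $Xf=X'f=0$ in the sense of distributions, and therefore $\mathfrak Lf=0$. On the good set, $f$ thus agrees almost everywhere with a locally constant function. By Proposition 4, $f$ depends only on $x$. Then $Xf=0$ forces $f$ to be constant.

**A Doeblin bound from the bounce times.** As in Step 1 of Section 3, choose a good point $z_0=(x_0,v_0)\in\mathcal S$ with $x_0\in B\setminus0$ and $v_0\cdot N(x_0)=0$. For even $n$, the map
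$$\Psi_T(t_1,\dots,t_n)=\varphi_{T-\sum t_i}\,R\,\varphi_{t_n}\cdots R\,\varphi_{t_1}(z_0)\in\mathcal S$$
is the endpoint map for switching between $X$ and $X'$.

We use the Sussmann–Jurdjevic theorem [15], in the form given in [1, Thm. 4]. Because $\mathfrak L(z_0)=T_{z_0}\mathcal S$, it provides an even $n$ such that, for every small $T>0$, $\Psi_T$ is a submersion at some point of the simplex $\{t_i>0,\ \sum t_i<T\}$. By analyticity, it is a submersion on a dense open subset of the simplex.

We must also ensure that the bounce rates are positive. Take $s=T/(2n)$, $t_1=s$ and $t_2=\dots=t_n=2s$. Just before each bounce,
$$v\cdot N=s\,v_0^T\nabla^2U(x_0)v_0+O(s^2)>0 .$$
So some nearby vector of times is a submersion point and has all bounce rates positive. Near it, the density of the bounce times is positive and jointly continuous in the times and the initial state.

Now change variables with the initial state as a parameter, as in [9, proof of Thm. 3.1] and [2, §6]. For every small $T$ we obtain a neighbourhood $\mathcal C$ of $z_0$, a constant $\beta>0$ and a probability measure $\nu$ such that
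$$P_T(z,\cdot)\ge\beta\,\nu\qquad(z\in\mathcal C). \tag{8}$$

**Convergence.** Suppose that $P_Tf=f$ for a nonconstant $f\in L^2(\mu)$. The Fourier coefficients of the periodic function $t\mapsto P_tf$ are eigenfunctions of the semigroup, and the zeroth is constant by ergodicity. So $2\pi k/T$ is an eigenfrequency for some integer $k\ne0$. Eigenfunctions with distinct frequencies are orthogonal, so there are only countably many frequencies. We can therefore choose a small $T$ such that $\mu$ is ergodic for every $P_{kT}$, $k\ge1$.

By Birkhoff's theorem, from $\mu$-almost every $z$ the chain $(Z_{kT})_k$ almost surely visits $\mathcal C$ infinitely often. The set of such $z$ is absorbing. By (8), the chain restricted to it is Harris recurrent, with invariant probability $\mu$. It is aperiodic because all its powers are ergodic.

An aperiodic positive Harris chain converges in total variation from every state [12, Thm. 13.3.3]. Since $\|P_t(z,\cdot)-\mu\|_{TV}$ is nonincreasing in $t$, condition 2 follows. ∎

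## 6. Proof of Corollary 2

If $U$ is invariant under a one-parameter group of rotations, the corresponding angular momentum violates condition 3. This gives the "only if" parts of (b), (c) and (d).

For the other directions, let $F$ satisfy the equations of condition 4. Let $\mathcal A$ be the space of polynomials $g(x)$ with $\nabla g\cdot\nabla_vF=0$, that is, $\{g,F\}=0$. It contains every $U_j$. Since $\{E,F\}=0$, it is closed under $(g,\tilde g)\mapsto\nabla g\cdot\nabla\tilde g$. So it contains every $x^TA^kx$, and hence the squared norm of each eigenspace component of $x$.

**(a), (b).** If $A$ has distinct eigenvalues, then $x_i\partial_{v_i}F=0$ for all $i$ in an eigenbasis. So $F$ does not depend on $v$, and $XF=0$ makes it constant. Also, $L^TAL$ has distinct eigenvalues for almost every $L$.

**(c).** If the $i$th factor is not Gaussian, some $U_j=\sum_l\kappa_lx_l^j$ with $j\ge3$ has $\kappa_i\ne0$. Then $\mathcal A$ contains $\sum_l\kappa_l^kx_l^{2+(j-2)k}$ for every $k\ge1$. This means
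$$\sum_l(\kappa_lx_l^{j-2})^k\,x_l\,\partial_{v_l}F=0\qquad(k\geq1).$$
A Vandermonde argument at generic $x$ gives $\partial_{v_i}F=0$. Then $\partial_{x_i}F=[\partial_{v_i},X]F=0$. So $F$ involves only the Gaussian coordinates. If their variances are distinct, the argument for (a) applies.

**(d).** Since $F$ Poisson-commutes with $|x|^2$ and $|v|^2$, it is invariant under $SL_2$ acting on the pair $(x,v)$. By the first fundamental theorem of invariant theory, $F=p(x\wedge v)$ for a polynomial $p$. If $F$ is nonconstant, we may take $p$ homogeneous of degree $k\ge1$.

For $d=2$, the equation $N\cdot\nabla_vF=0$ gives $x\wedge N=0$, so $U$ is radial.

For $d=3$, it says that the restriction of $p$ to the plane $x^\perp$ is constant in the direction $x\times N$. If $U$ is not radial, this restriction is a multiple of a power of a linear form for generic $x$. The complex projective curve $\{p=0\}$ then meets a generic line in a single point, so it is a line. Hence $F=c\,(e\cdot(x\times v))^k$ for a real vector $e\neq0$. This gives $e\cdot(x\times N)=0$, so $U$ is invariant under rotations about $e$.

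**(e).** We use the classical Clifford system of the octonionic Hopf map. It consists of symmetric $16\times16$ matrices $B_1,\dots,B_9$ with $B_aB_b+B_bB_a=2\delta_{ab}I$. They generate the full matrix algebra, and the forms $h_a(x)=x^TB_ax$ satisfy $\sum_ah_a^2=|x|^4$. Put
$$f_k=\sum_{a=1}^9a^kh_a^2,\qquad U=|x|^2+|x|^4+\varepsilon f_1 .$$
For small $\varepsilon>0$, $U$ is strongly convex.

An isometry that preserves $U$ fixes $0$ and preserves $f_1$. Since $\nabla f_1\cdot\nabla f_k=16|x|^2f_{k+1}$, it preserves every $f_k$, hence every $h_a^2$. So it conjugates each $B_a$ to $\pm B_a$, and these signs determine it up to $\pm I$. The symmetry group is therefore finite.

Let $\Gamma(x)=\sum_ah_a(x)B_a$. Differentiating $\sum_ah_a^2=|x|^4$ gives $\Gamma x=|x|^2x$. Also $\Gamma B_a+B_a\Gamma=2h_aI$. Hence the matrix $|x|^2I+\Gamma-2xx^T$ annihilates $x$ and every $B_ax$, and therefore $\nabla U(x)$. It is nonzero for $x\neq0$, since its trace is $14|x|^2$. Its quadratic form is
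$$F(x,v)=|x|^2|v|^2+\sum_ah_a(x)h_a(v)-2(x\cdot v)^2 .$$
Thus $\nabla U\cdot\nabla_vF=0$ and $x\cdot\nabla_vF=0$. As $F$ is symmetric in $x$ and $v$, also $v\cdot\nabla_xF=0$. So condition 3 fails. ∎
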